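\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\hf}{[f]}
\newcommand{\nc}{\Box}
\newcommand{\ps}{\Diamond}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\All}{\mathtt{All}}
\newcommand{\Keep}{\mathtt{Keep}}
\newcommand{\Start}{\mathtt{Start}}
\newcommand{\Bundle}{\mathtt{Bundle}}
\newcommand{\Trouble}{\mathtt{Trouble}}
\newcommand{\Head}{\mathtt{Head}}

\begin{document}
\title{Dynamic Topological Logic has no finite-variable calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fern\'andez-Duque proved that {\em dynamic topological logic} ($\mathcal{DTL}$) cannot be generated from finitely many axioms by the usual modal rules. We show that it cannot be generated by any set of axioms and finitary structural rules in a bounded number of variables. More precisely, for each $n\geq 1$ there is a valid formula in $n+1$ variables which does not follow from all the admissible rules in $n$ variables. This holds with or without the tangled closure, and also over Alexandrov spaces, over finite spaces and for the logic of finite iterations.

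We then show that the Kremer--Mints calculus becomes complete, in its original language, once we add a single induction scheme with a side condition on variables.
\end{abstract}

\section{Introduction}

Kremer and Mints \cite{kmints} proposed a finite calculus $\mathsf{KM}$ for Dynamic Topological Logic ($\mathcal{DTL}$) in a trimodal language $\mathsf L$. Fern\'andez-Duque \cite{nonfin} showed that it is incomplete, and that finitely many further axioms cannot repair it. He works in a language $\mathsf L^\ast$ with a polyadic `tangled' modality, where the logic is the union of a chain of systems $\mathsf{DTL}^m$. Any finite set of valid axioms lies in one of these, and each of them misses a valid formula of $\mathsf L$.

This leaves two possibilities open. There could be an infinite axiomatization in a bounded number of variables, or there could be a finite calculus with new {\em rules}. Rules can make a real difference: the identities of regular expressions have no finite equational basis \cite{redko}, yet they follow from finitely many equations and rules \cite{kozen}.

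Our main result, Theorem \ref{main}, excludes both possibilities together. For every $n\geq1$ we give a valid formula $\Trouble_n\in\mathsf L$ which cannot be derived even from the set of {\em all} admissible rules in $n$ variables. It has $n+1$ variables, the least number possible. The theorem also covers Alexandrov spaces, finite spaces and systems with finite iterations. The last case gives a negative answer to the part of \cite[Question 6.4]{poly} that concerns arbitrary spaces. With the usual rules, the conclusion extends to every logic between $\mathcal{DTL}$ and the logic of finite systems.

The problem of finding a reasonable axiomatization within $\mathsf L$ was left open in \cite{nonfin} and raised again in \cite{untangled}. Theorem \ref{complete} offers a solution. It suffices to add to $\mathsf{KM}$ one rule scheme, which allows induction on a statement of the form `there are sets such that\dots'. The scheme has a side condition and arbitrarily many parameters, and so escapes the lower bound.

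\subsection{Previous work on axiomatizing $\mathcal{DTL}$}

The logic originates in \cite{arte,kmints}. It is undecidable \cite{konev} but computably enumerable \cite{nondet}, and Vooijs and Fern\'andez-Duque recently proved that the logic of Alexandrov spaces is computably enumerable as well \cite{vooijs}. Decidability results for finite iterations are due to Gabelaia et al.\ \cite{pml}. Complete calculi have been obtained by adding the tangled modality of Dawar and Otto \cite{do,dtlaxiom}, by allowing a rule with infinitely many premises \cite{chopo}, and by restricting to scattered spaces \cite{untangled}. To our knowledge, \cite{nonfin} is still the strongest negative result on axiomatizing $\mathcal{DTL}$.

We borrow several ideas. Our formulas are variants of the `trouble' formulas of \cite{nonfin}. From the same paper come the shrinking stacks of clusters that each omit a colour, the orbit that revisits them, and the discontinuous `head'. Counting the points that $n$ variables can separate is a classical method \cite{mss}, and we describe finite models in the manner of Jankov and Fine \cite{fine74}. The main new step is Proposition \ref{step}, which handles an arbitrary admissible rule without any description of what these rules are.

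Our completeness proof follows the plan of \cite{dtlaxiom}. It uses the quasimodels and path spaces of \cite{nondet}, and Kruskal's theorem as in \cite{pml,konev}. What we add is a way of doing without formulas that define simulability, which need not exist in $\mathsf L$.

\subsection{Layout of the paper}

Sections \ref{sectop}--\ref{seccalc} fix the topological, semantic and proof-theoretic notions. Section \ref{sectrouble} defines $\Trouble_n$, and Section \ref{sectower} builds a family of very homogeneous finite models. Section \ref{secinc} uses them to prove the main theorem. Section \ref{seccomp} presents the complete calculus.

\section{Topologies, tangles and paths}\label{sectop}

We regard a preorder $\peq$ as a space whose open sets are the downward closed sets. The spaces so obtained are the {\em Alexandrov} spaces. A {\em cluster} is an equivalence class of the relation `$x\peq y$ and $y\peq x$'. An {\em interior map} is a map which is both continuous and open, such as the inclusion of an open subspace.

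A family $\mathcal S$ of subsets of a space is {\em tangled} in $E$ if $A\cap E$ is dense in $E$ for each $A\in\mathcal S$. The union of all such $E$ is the {\em tangled closure} $\mathcal S^\ast$. In particular, $\{A\}^\ast=\overline A$. In a finite preorder, $x\in\mathcal S^\ast$ if and only if some cluster of points $\peq x$ meets every member of $\mathcal S$ \cite{dtlaxiom}.

\begin{lemm}\label{interior}
If $\pi\colon Y\to X$ is an interior map and $\mathcal S\subseteq 2^X$, then $\pi^{-1}(\mathcal S^\ast)=\{\pi^{-1}A:A\in\mathcal S\}^\ast$.
\end{lemm}

\begin{proof}
If $\mathcal S$ is tangled in $E$, then the preimages are tangled in $\pi^{-1}E$, because $\pi$ is open. If the preimages are tangled in $E'$, then $\mathcal S$ is tangled in $\pi[E']$, because $\pi$ is continuous.
\end{proof}

A relation $R$ on a space $X$ is {\em continuous} if $R^{-1}U=\{x:\exists y\in U\ xRy\}$ is open whenever $U$ is. A {\em path} is a non-empty sequence $x_0Rx_1R\cdots$. It is {\em maximal} if it is infinite or ends outside the domain of $R$. The {\em shift} deletes the first term of a path with at least two terms, and $\pi$ sends a path to its first term.

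\begin{lemm}\label{paths}
Let $R$ be continuous. Let $Y$ be a set of maximal paths, closed under the shift, such that every finite path extends to a member of $Y$. Give $Y$ the topology with basic sets
\[[U_0,\dots,U_s]=\{\vec x\in Y:x_i\text{ exists and lies in }U_i\text{ for all }i\leq s\},\]
where the $U_i$ are open. Then the shift is continuous, with domain $\pi^{-1}(\mathrm{dom}\,R)$, and $\pi\colon Y\to X$ is a surjective interior map.

If $X$ is a preorder, $\mathrm{dom}\,R=X$ and $Y$ contains all infinite paths, then the same holds when $Y$ is given the termwise preorder instead.
\end{lemm}

\begin{proof}
The preimage of $[U_0,\dots,U_s]$ under the shift is $[X,U_0,\dots,U_s]$, and its image under $\pi$ is the open set $U_0\cap R^{-1}(U_1\cap R^{-1}(\cdots U_s))$. Also $\pi^{-1}U=[U]$.

For the termwise preorder, both maps are monotone. If $\vec x\in Y$ and $y_i\peq x_i$, then by continuity there is $y_{i+1}\peq x_{i+1}$ with $y_iRy_{i+1}$. Hence every $y_0\peq x_0$ begins a path below $\vec x$, and $\pi$ is open.
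\end{proof}

\section{Dynamic Topological Logic}\label{secdtl}

Formulas of $\mathsf L^\ast$ are formed from countably many variables by $\neg$, $\wedge$, the unary operators $f$ and $\hf$, and an operator $\ps$ applied to finite sets of formulas. Allowing only sets of size at most $m$ gives $\mathsf L^m$. We put $\mathsf L=\mathsf L^1$ and $\mathsf L^\omega=\mathsf L^\ast$, and write $\ps\gamma$ for $\ps\{\gamma\}$ and $\nc$ for $\neg\ps\neg$. The {\em depth} of a formula is the nesting depth of all its modal operators.

A {\em weak model} is a space $X$ with a partial map $f\colon X\rightharpoonup X$ and a set $\val p\subseteq X$ for each variable $p$. The {\em orbit} of $x$ consists of those points $x,f(x),f^2(x),\dots$ that are defined. The Boolean clauses are as usual, and
\begin{align*}
\val{\ps\Gamma}&=\{\val\gamma:\gamma\in\Gamma\}^\ast,\\
\val{f\varphi}&=f^{-1}\val\varphi,\\
\val{\hf\varphi}&=\{x:\text{the orbit of $x$ lies in }\val\varphi\}.
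\end{align*}
We write $X,x\models\varphi$ for $x\in\val\varphi_X$, and say that $\varphi$ is {\em valid} in $X$ if this holds for all $x$. Lemma \ref{interior} and induction on formulas give the following.

\begin{lemm}\label{morphism}
Let $\pi\colon Y\to X$ be an interior map between weak models, with $\pi f=f\pi$ as partial maps. If $\val p_Y=\pi^{-1}\val p_X$ for every variable $p$ of $\varphi$, then $\val\varphi_Y=\pi^{-1}\val\varphi_X$.
\end{lemm}

We consider four classes of systems $\langle X,f\rangle$:
\begin{itemize}
\item $\mathsf{Top}$, the {\em dynamical systems}, where $f$ is total and continuous;
\item $\mathsf{Alex}$, the dynamical systems on Alexandrov spaces;
\item $\mathsf{Fin}$, the dynamical systems on finite spaces;
\item $\mathsf{It}$, the systems {\em with finite iterations}, where $f$ is continuous on a clopen domain and some power of $f$ is nowhere defined.
\end{itemize}
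A member of $\mathsf{It}$ amounts to a finite sequence of spaces and continuous maps $X_0\to\dots\to X_N$. This class is our only reason for allowing partial maps.

For a class $\mathcal K$ and a language $\lambda$, let $\Log_\lambda(\mathcal K)$ be the set of formulas of $\lambda$ valid in all {\em $\mathcal K$-models}, that is, models based on members of $\mathcal K$. Thus $\mathcal{DTL}=\Log_{\mathsf L}(\mathsf{Top})$.

\section{Calculi}\label{seccalc}

Let $\lambda=\mathsf L^m$, where $1\leq m\leq\omega$.

\begin{definition}
A {\em rule} over $\lambda$ consists of finitely many premises and a conclusion, all in $\lambda$. An {\em axiom} is a rule without premises. A rule is an {\em $n$-variable rule} if at most $n$ variables occur in it. Its {\em instances} are obtained by substituting arbitrary formulas of $\lambda$ for its variables.

A rule is {\em admissible} for $\Lambda\subseteq\lambda$ if every instance with premises in $\Lambda$ has its conclusion in $\Lambda$.

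A {\em calculus} is a set of rules. A {\em derivation} is a finite sequence of formulas, each following from earlier ones by an instance of one of the rules.
\end{definition}

Our rules are thus {\em structural}: they carry no side conditions. The derivable formulas are closed under substitution, so a separate substitution rule would add nothing. There is no bound on the number of variables in a derivation. Note that if a calculus derives exactly the formulas of $\Lambda$, then all its rules are admissible for $\Lambda$.

Call a rule {\em weakly sound} if it preserves validity in each weak model with a total map. Its instances then do so too. Modus ponens and necessitation are weakly sound. An admissible rule, however, need not preserve validity even in a continuous model. For example, $fp\,/\,p$ is admissible for $\mathcal{DTL}$, since any point can be given a new isolated preimage.

The calculus $\mathsf{KM}$, over $\mathsf L$, consists of $\mathsf{S4}$ for $\nc$, the axioms
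\begin{gather*}
f\neg p\leftrightarrow\neg fp,\qquad f(p\wedge q)\leftrightarrow fp\wedge fq,\qquad \ps fp\to f\ps p,\\
\hf(p\to q)\to(\hf p\to\hf q),\\
\hf p\to p\wedge f\hf p,\qquad \hf(p\to fp)\to(p\to\hf p),
\end{gather*}
modus ponens, and necessitation for $\nc$, $f$ and $\hf$. It proves $\hf p\leftrightarrow p\wedge f\hf p$. About the systems $\mathsf{DTL}^m$ of \cite{nonfin}, we only need to know that they consist of weakly sound axioms and rules over $\mathsf L^\ast$, together with substitution and the valid $m$-variable axiom
\[\mathsf{Cont}^m=\ps\{fp_1,\dots,fp_m\}\to f\ps\{p_1,\dots,p_m\}.\]

\section{Trouble formulas}\label{sectrouble}

Until the end of Section \ref{secinc}, fix $n\geq1$ and a class $\mathcal K$ among $\mathsf{Top}$, $\mathsf{Alex}$, $\mathsf{Fin}$ and $\mathsf{It}$. Let $k=2^n+1$. Since $k+1\leq 2^{n+1}$, we can choose conjunctions of literals $c_0,\dots,c_k$ describing distinct truth assignments to $p_0,\dots,p_n$. A point satisfying $c_i$ has {\em colour} $i$.

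\begin{definition} We define
\begin{align*}
\All&=\textstyle\bigwedge_{i=1}^k\ps c_i,\\
\Keep&=\All\to\textstyle\bigwedge_{i=1}^k(c_i\to fc_i),\\
\Start_i&=c_i\wedge\hf\Keep,\\
\Bundle&=\nc\textstyle\bigwedge_{i=1}^k\ps\Start_i,\\
\Trouble_n&=\Bundle\to\hf\All.
\end{align*}
\end{definition}

In \cite{nonfin} the map rotates the colours, whereas here it preserves them. The change matters, since under a rotation one colour and the operator $f$ define all the others.

\begin{prop}\label{valid}
$\Trouble_n$ is valid in all $\mathcal K$-models.
\end{prop}

\begin{proof}
Suppose that $\mathcal S=\{\val{\Start_i}:1\leq i\leq k\}$ is tangled in $E$. Then $E\subseteq\val\All$, so $f$ is defined on $E\cap\val{\Start_i}$ and maps this set into $\val{\Start_i}$. The domain of $f$ is closed, so it includes $E$. By continuity, $\mathcal S$ is tangled in $f[E]$. As $\mathcal S$ is tangled in the open set $\val\Bundle$, all iterated images of this set lie in $\val\All$.
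\end{proof}

\section{Towers}\label{sectower}

Fix integers $1\leq d<M$. We shall build a finite model in which any $k-1$ of the colours $1,\dots,k$ occur together in clusters at many levels, and in which formulas of depth $d$ can tell nothing about a high point except its colour.

The {\em tower} $T$ consists of a point $o$, of level $0$ and colour $0$, and the triples $(l,j,i)$ with $1\leq l\leq M$, $1\leq i,j\leq k$ and $i\neq j$. Such a triple has {\em level} $l$ and colour $i$. The clusters of $T$ are $\{o\}$ and the sets $C_{l,j}=\{(l,j,i):i\neq j\}$. One cluster lies strictly below another exactly when its level is smaller.

Define $g\colon T\to T$ by $g(l,j,i)=(l-1,j,i)$ for $l>1$, sending all other points to $o$. This map is monotone, and $g^t[T]$ is the set of points of level at most $\max(M-t,0)$. Let $P=|T|$, and let $a_0,a_1,\dots$ list $T$ with period $P$.

\begin{definition}
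The model $B$ consists of the triples $(x,t,\rho)$ with $0\leq t\leq 2M$, $0\leq\rho\leq dP$ and $x\in g^t[T]$. We call $\rho$ the {\em round} of the point. Further:
\begin{enumerate}
\item $(x,t,\rho)\peq(x',t',\rho')$ if and only if $x\peq x'$, $t=t'$ and $\rho=\rho'$;
\item $f(x,t,\rho)=(g(x),t+1,\rho)$ if $t<2M$;
\item $f(o,2M,\rho)=(a_{\rho+1},0,\rho+1)$ if $\rho<dP$;
\item $f$ fixes $(o,2M,dP)$, unless $\mathcal K=\mathsf{It}$, in which case it is undefined there;
\item $(x,t,\rho)$ has the colour of $x$, and variables other than $p_0,\dots,p_n$ are false.
\end{enumerate}
\end{definition}

Clearly $B$ is a $\mathcal K$-model. If $x$ has level at most $1$, then $\All$ fails at $(x,t,\rho)$. At all other points $f$ preserves the colour. Hence $\Keep$ is valid in $B$.

For $e\leq d$, call a point {\em $e$-early} if its round is at most $(d-e)P$. Two $e$-early points $(x,t,\rho)$ and $(x',t',\rho')$ are {\em $e$-alike} if $x=x'$ and either
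\[t,t'\leq 2M-e,\qquad\text{or}\qquad t=t'\ \text{ and }\ \rho\equiv\rho'\pmod P.\]

\begin{lemm}\label{alike}
Let $\varphi\in\mathsf L^\ast$ have depth at most $e\leq d$. Then $e$-alike points agree on $\varphi$. If $\varphi$ has the form $\hf\gamma$, then all $e$-early points agree on $\varphi$.
\end{lemm}

\begin{proof}
We use induction on $e$. Alike points agree on variables, so it suffices to treat formulas that begin with a modality, with $e\geq1$.

The downsets of two $e$-alike points are copies of the same downset of $T$, and corresponding points are $(e-1)$-alike. This settles $\ps\Gamma$. The images under $f$ of $e$-alike points are $(e-1)$-alike, which settles $f\gamma$.

Now let $u,v$ be $e$-early with $u\models\hf\gamma$, and let $v'=(x,t,\rho)$ be in the orbit of $v$. All orbits leave a given round through the same point. So if $\rho$ exceeds the rounds of both $u$ and $v$, then $v'$ is in the orbit of $u$ and satisfies $\gamma$.

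Otherwise $v'$ is $e$-early. Consider the $P$ rounds following that of $u$, whose points are all $(e-1)$-early. If $t\leq M$, choose $\rho'$ among them with $a_{\rho'}=x$, and let $u'=(x,0,\rho')$. If $t>M$, then $x=o$; choose $\rho'\equiv\rho\pmod P$ among them, and let $u'=(o,t,\rho')$. In both cases $u'$ is in the orbit of $u$ and is $(e-1)$-alike to $v'$. Hence $v'\models\gamma$.
\end{proof}

From now on we identify $x\in T$ with $(x,0,0)\in B$.

\begin{lemm}\label{high}
Let $\varphi$ have depth $e\leq d$. At the points of $T$ of level greater than $e$:
\begin{enumerate}
\item the truth value of $\varphi$ depends only on the colour;
\item if $\varphi$ is $\ps\Gamma$ or $\hf\gamma$, then this value is constant;
\item if $\varphi$ is $f\gamma$, then it has the same value as $\gamma$.
\end{enumerate}
\end{lemm}

\begin{proof}
We use induction on $\varphi$. Variables and Booleans are immediate, and Lemma \ref{alike} covers $\hf\gamma$. Let $x$ have level greater than $e$.

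For $f\gamma$, the point $f(x)=(g(x),1,0)$ is $(e-1)$-alike to $g(x)$. The latter has the colour of $x$ and level greater than $e-1$, so it agrees with $x$ on $\gamma$.

For $\ps\Gamma$, call a cluster of $T$ a witness if it meets $\val\gamma$ for all $\gamma\in\Gamma$. If $C_{l,j}$ is a witness and $l\geq e$, then so is $C_{e,j}$, by the induction hypothesis. Thus $x\models\ps\Gamma$ if and only if there is a witness of level at most $e$, and this does not depend on $x$.
\end{proof}

For $1\leq i\leq k$, fix a point $b_i\in T$ of level $M$ and colour $i$.

\begin{lemm}\label{pigeon}
Given a substitution $\sigma$ and a set of at most $n$ variables, there are $j\neq j'$ such that $b_j$ and $b_{j'}$ agree on $\sigma\chi$ whenever $\chi$ is a formula in those variables and $\sigma\chi$ has depth at most $d$.
\end{lemm}

\begin{proof}
As $k>2^n$, two of the points $b_i$ agree on $\sigma q$ for each of the given variables $q$. Now use induction on $\chi$, with items 2 and 3 of Lemma \ref{high}.
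\end{proof}

\section{Incompleteness of finite-variable calculi}\label{secinc}

An admissible rule tells us nothing about an individual model, so we shall work with a whole class of weak models. They arise from $\mathcal K$-models by redirecting an open set, the head, to the points $b_i$. Before the redirection, the head must be mapped to points that resemble high points of the tower. We shall see that each application of an $n$-variable admissible rule costs at most one level.

Fix a finite set of variables $V\supseteq\{p_0,\dots,p_n\}$. A formula is {\em small} if its variables are in $V$ and its depth is at most $d$. Take new variables $h$ and $s_w$, for $w\in B$, and change the valuation of $B$ so that $\val{s_w}_B=\{w\}$. This does not affect small formulas.

Let $D_w$ be the conjunction of
\begin{itemize}
\item the literals true at $w$ in the variables of $V\cup\{h\}\cup\{s_v:v\in B\}$, among them $s_w$ and $\neg h$;
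\item $\ps s_v$ for each $v\peq w$, and $\neg\ps s_v$ for each other $v\in B$;
\item $fs_{f(w)}$, or $\neg f\top$ if $f(w)$ is undefined.
\end{itemize}
Then define the following formulas of $\mathsf L$:
\[J_0=\nc\bigvee_{w\in B}D_w,\qquad J_{e+1}=\nc\hf J_e,\qquad A_w=s_w\wedge J_d.\]
Note that $B,w\models A_w$. In any model, the sets $\val{J_e}$ are open and decreasing, and the orbit of a point of $\val{A_w}$ avoids $\val h$. Moreover,
\begin{equation}\label{below}
v\peq w\quad\text{implies}\quad\val{A_w}\subseteq\overline{\val{A_v}}.
\end{equation}

\begin{definition}
Let $X$ be a $\mathcal K$-model and $l\leq M$. A {\em head of level $l$} is an open set $H\subseteq\val h_X$ such that each $y\in H$ has one of the colours $1,\dots,k$ and satisfies $fA_w$ for some $w\in T$ of level at least $l$.

The weak model $X[H]$ is the disjoint union of $X$ and $B$, with the map changed so that each $y\in H$ of colour $i$ is sent to $b_i$.

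A formula is {\em $l$-valid} if it is valid in $X[H]$ for every $\mathcal K$-model $X$ and every head $H$ of level $l$.
\end{definition}

For $l<M$, every $l$-valid formula is $(l+1)$-valid. By Lemma \ref{morphism}, points of $B$ satisfy the same formulas in $X[H]$ as in $B$.

\begin{lemm}\label{describe}
Let $H$ be a head in $X$, and let $\varphi$ be small. If $X,x\models A_w$, then $X[H],x\models\varphi$ if and only if $B,w\models\varphi$.
\end{lemm}

\begin{proof}
For $z\in\val{J_0}_X$, let $\eta(z)$ be the unique $v$ with $z\in\val{s_v}_X$. The conjuncts $\neg\ps s_v$ make $\eta$ continuous, and the conjuncts $\ps s_v$ make it open. We show by induction on $\varphi$ that, if $e$ is at least the depth of $\varphi$, then $\val\varphi_{X[H]}$ and $\eta^{-1}\val\varphi_B$ coincide on $\val{J_e}_X$.

Variables and Booleans are clear. For $\ps\Gamma$, apply Lemma \ref{interior} to the restriction of $\eta$ to the open set $\val{J_e}_X$, and to the inclusion of this set in $X[H]$. For $f\gamma$ and $\hf\gamma$, the orbit in $X$ of a point $z\in\val{J_e}_X$ stays in $\val{J_{e-1}}_X$. It therefore avoids $H$ and is also the orbit of $z$ in $X[H]$. By the last conjunct of the formulas $D_v$, the map $\eta$ sends it term by term onto the orbit of $\eta(z)$. The induction hypothesis now applies.
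\end{proof}

\begin{prop}\label{step}
Let $\lambda=\mathsf L^m$ with $1\leq m\leq\omega$, and let $d<l<M$. Consider an instance, consisting of small formulas, of an $n$-variable rule admissible for $\Log_\lambda(\mathcal K)$. If its premises are $l$-valid, then its conclusion is $(l+1)$-valid.
\end{prop}

\begin{proof}
Let $\sigma$ be the substitution giving the instance, and let $\beta$ be the conclusion of the rule. Take $j\neq j'$ as in Lemma \ref{pigeon}. Define $r\colon\{1,\dots,k\}\to C_{l,j}$ by $r(i)=(l,j,i)$ for $i\neq j$, and $r(j)=(l,j,j')$. By Lemmas \ref{high} and \ref{pigeon}, for every subformula $\chi$ of the rule and every $i$,
\begin{equation}\label{merge}
B,r(i)\models\sigma\chi\iff B,b_i\models\sigma\chi.
\end{equation}
Put
\[\Head=\nc\Big(h\wedge\bigvee_{i=1}^k(c_i\wedge fA_{r(i)})\Big).\]
In every $\mathcal K$-model, $\val\Head$ is a head of level $l$. We first prove that $\sigma\beta$ is valid for heads of this form, and then reduce an arbitrary head of level $l+1$ to one of them.

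\medskip\noindent{\em Step 1: defining the redirection.}
Define a translation $\varphi\mapsto\varphi^\sharp$ which fixes variables, commutes with $\neg$, $\wedge$, $\ps$ and $\hf$, and satisfies
\[(f\varphi)^\sharp=\Big(\Head\wedge\bigvee\{c_i:B,b_i\models\varphi\}\Big)\vee\big(\neg\Head\wedge f(\varphi^\sharp)\big).\]
It maps $\lambda$ into $\lambda$. Let $X$ be a $\mathcal K$-model and $H=\val\Head_X$. We claim that, for small $\varphi$ and $x\in X$,
\begin{equation}\label{translate}
X,x\models\varphi^\sharp\iff X[H],x\models\varphi.
\end{equation}
We use induction on $\varphi$. The case of $\ps$ holds because $X$ is open in $X[H]$, and the case of $f$ holds by definition.

Consider $\hf\gamma$. If the orbit of $x$ avoids $H$, then it is the same in both models. Otherwise the two orbits agree up to and including their first point $y\in H$, say of colour $i$. In $X[H]$ the next point is $b_i$. In $X$ it is a point $z\in\val{A_{r(i)}}_X$, whose orbit avoids $H$. The induction hypothesis, Lemma \ref{describe} and Lemma \ref{high} give, in turn,
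\begin{align*}
X,z\models\hf(\gamma^\sharp)&\iff X[H],z\models\hf\gamma\\
&\iff B,r(i)\models\hf\gamma\iff B,b_i\models\hf\gamma.
\end{align*}
Together with the induction hypothesis on the common part of the orbits, this proves (\ref{translate}).

\medskip\noindent{\em Step 2: using admissibility.}
Let $\tau$ be the substitution $\tau q=(\sigma q)^\sharp$. With $X$ and $H$ as above, we claim that $\val{\tau\chi}_X=\val{(\sigma\chi)^\sharp}_X$ for every subformula $\chi$ of the rule. In the induction on $\chi$, the only case to check is that of $f\chi$ at a point $y\in H$, say of colour $i$. Here
\begin{align*}
X,y\models f\tau\chi&\iff X,f_X(y)\models(\sigma\chi)^\sharp&&\text{by induction}\\
&\iff B,r(i)\models\sigma\chi&&\text{by (\ref{translate}) and Lemma \ref{describe}}\\
&\iff B,b_i\models\sigma\chi&&\text{by (\ref{merge})}\\
&\iff X,y\models(f\sigma\chi)^\sharp.
\end{align*}

If $\alpha$ is a premise of the rule, then $\sigma\alpha$ is $l$-valid. By the claim and (\ref{translate}), $\tau\alpha$ is valid in every $\mathcal K$-model. By admissibility, so is $\tau\beta$. Hence, for every $\mathcal K$-model $X$, the formula $\sigma\beta$ holds in $X[\val\Head]$ at all points of $X$. Taking $X=B$, where $\val\Head$ is empty, shows that $\sigma\beta$ is also valid in $B$. Thus
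\begin{equation}\label{special}
\sigma\beta\text{ is valid in }X[\val\Head]\text{ for every $\mathcal K$-model }X.
\end{equation}

\medskip\noindent{\em Step 3: lowering a head.}
Now let $H$ be any head of level $l+1$ in a $\mathcal K$-model $X$. By (\ref{below}), the sets $\val{A_w}_X$ with $w\in C_{l,j}$ all have the same closure $E$, and $f[H]\subseteq E$. Define a relation $R$ on $X$ as follows. If $x\notin H$, then $xRz$ means $z=f(x)$. If $x\in H$ has colour $i$, then $xRz$ means $z\in\val{A_{r(i)}}_X$.

Let $U$ be open. If $U$ meets $E$, then it meets every $\val{A_{r(i)}}_X$, so $R^{-1}U=f^{-1}U\cup H$. Otherwise neither $R^{-1}U$ nor $f^{-1}U$ meets $H$, so $R^{-1}U=f^{-1}U$. Thus $R$ is continuous. Taking $U=X$ shows that $R$ and $f$ have the same domain.

Let $Y$ be the space of all maximal $R$-paths, with the shift as its map, as in Lemma \ref{paths}. If $\mathcal K=\mathsf{Alex}$, use the termwise preorder. A path visits $H$ at most once, since orbits starting in $\val{A_w}_X$ avoid $H$. So a path follows $f$ at every step but at most one. Consequently $Y$ is finite if $X$ is, and paths have bounded length if $\mathcal K=\mathsf{It}$. In all four cases the system $Y$ belongs to $\mathcal K$.

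Put $H'=\pi^{-1}H$ and $\val h_Y=H'$, and pull back all other variables along $\pi$. Outside $H'$ we have $\pi f=f\pi$. As $\pi$ is an interior map, it follows that $\pi^{-1}\val{D_w}_X\subseteq\val{D_w}_Y$. Further, a path starting in $\val{\hf J_e}_X$ is simply the orbit of its first point. Induction on $e$ therefore gives $\pi^{-1}\val{J_e}_X\subseteq\val{J_e}_Y$, and so $\pi^{-1}\val{A_w}_X\subseteq\val{A_w}_Y$.

By the definition of $R$, each point of $H'$ of colour $i$ now satisfies $fA_{r(i)}$. Since $H'=\val h_Y$ is open, we get $H'=\val\Head_Y$. By (\ref{special}), $\sigma\beta$ is valid in $Y[H']$. Finally, $\pi$ and the identity on $B$ form a surjective interior map $Y[H']\to X[H]$. It commutes with the redirected maps and respects the variables in $V$. By Lemma \ref{morphism}, $\sigma\beta$ is valid in $X[H]$.
\end{proof}

\begin{lemm}\label{refute}
$\Trouble_n$ is not $M$-valid.
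\end{lemm}

\begin{proof}
Let $X$ be the disjoint union of $B$ and a cluster $H$ with one point of each colour $1,\dots,k$. Make $h$ true on $H$, and map all of $H$ to $b_1$. Then $X$ is a $\mathcal K$-model and $H$ is a head of level $M$.

In $X[H]$ the map preserves the colours of the points of $H$, so $\Keep$ is valid. Hence $\Bundle$ holds on $H$. But every orbit starting in $H$ reaches $(o,M,0)$, where $\All$ fails.
\end{proof}

We can now choose the parameters $V$, $d$ and $M$ to defeat any given derivation.

\begin{theorem}\label{main}
Let $n\geq1$, let $\lambda=\mathsf L^m$ with $1\leq m\leq\omega$, and let $\mathcal K$ be one of $\mathsf{Top}$, $\mathsf{Alex}$, $\mathsf{Fin}$ and $\mathsf{It}$. The $(n+1)$-variable formula $\Trouble_n\in\mathsf L$ belongs to $\Log_\lambda(\mathcal K)$, but is not derivable from the set of all $n$-variable rules admissible for $\Log_\lambda(\mathcal K)$.

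For the first three classes, it remains underivable when all weakly sound rules over $\lambda$, in any number of variables, are added.
\end{theorem}

\begin{proof}
Validity is Proposition \ref{valid}. Suppose that $\varphi_1,\dots,\varphi_N$ is a derivation of $\Trouble_n$. Choose $V$ and $d$ so that all these formulas are small, and let $M=d+N+1$.

We show by induction that $\varphi_s$ is $(d+s+1)$-valid. The premises from which it is obtained are $(d+s)$-valid. If the rule used is an $n$-variable admissible rule, apply Proposition \ref{step} with $l=d+s$. If it is weakly sound and $\mathcal K\neq\mathsf{It}$, then it preserves validity in each $X[H]$.

Thus $\Trouble_n$ is $M$-valid, contrary to Lemma \ref{refute}.
\end{proof}

\begin{cor}
None of the logics $\Log_\lambda(\mathcal K)$ of Theorem \ref{main} is generated by a calculus whose rules have a bounded number of variables. In particular, neither $\mathcal{DTL}$ nor its version with finite iterations has a finite structural calculus, with or without the tangled closure.
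\end{cor}

\begin{cor}\label{interval}
Let $\Lambda$ be any set of formulas with
\[\mathcal{DTL}\subseteq\Lambda\subseteq\Log_{\mathsf L^\ast}(\mathsf{Fin}),\]
and let $m,n<\omega$. Then $\mathsf{DTL}^m$, extended by all $n$-variable members of $\Lambda$, fails to derive some formula of $\Lambda\cap\mathsf L$.
\end{cor}

\begin{proof}
We may assume that $n\geq\max(m,1)$. Then $\mathsf{Cont}^m$ and the added axioms are $n$-variable rules admissible for $\Log_{\mathsf L^\ast}(\mathsf{Fin})$. Apply the second part of Theorem \ref{main}.
\end{proof}

The main theorem of \cite{nonfin} follows by taking $\Lambda$ to be the set of valid formulas of any language between $\mathsf L$ and $\mathsf L^\ast$, since finitely many axioms contain finitely many variables. Corollary \ref{interval} also applies to the $\mathsf L$-logic of the plane, because every formula of $\mathsf L$ satisfiable in a finite dynamical system is satisfiable in one based on $\mathbb R^2$ \cite{plane}.

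\section{A complete calculus in the original language}\label{seccomp}

In this section all formulas belong to $\mathsf L$.

\begin{definition}
A {\em diagram} is a formula
\[\theta(\vec u,\vec q)=u_0\wedge\nc\bigwedge_{i=0}^m(u_i\to\delta_i),\]
where each $\delta_i$ is built from the variables $\vec u=u_0,\dots,u_m$ and $\vec q$ using only $\wedge$, $\vee$ and $\ps$. The system $\mathsf{KM}^+$ consists of $\mathsf{KM}$, substitution and the scheme
\[\mathsf{Ind}_\exists\qquad\frac{\theta(\vec u,\vec\alpha)\to\varphi\wedge\theta(\vec\psi,f\vec\alpha)}{\theta(\vec u,f\vec\alpha)\to f\hf\varphi},\]
where $\theta$ is a diagram and no $u_i$ occurs in $\vec\alpha$ or $\varphi$. The formulas $\vec\psi$ are arbitrary, and $f\vec\alpha$ is obtained by prefixing $f$ to each member of $\vec\alpha$.
\end{definition}

For example, take $\theta=u_0\wedge\nc(u_0\to\bigwedge_i\ps(u_0\wedge q_i))$, with $\alpha_i=\Start_i$, $\psi_0=u_0$ and $\varphi=\All$. The premise is provable in $\mathsf{KM}$. Together with the conclusion it gives $\theta(u_0,\vec\alpha)\to\hf\All$, and substituting $\Bundle$ for $u_0$ yields $\Trouble_n$.

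\begin{prop}\label{sound}
If the premise of $\mathsf{Ind}_\exists$ is valid under all valuations on a dynamical system, then so is its conclusion.
\end{prop}

\begin{proof}
Fix the values of all variables other than $\vec u$. Let $I$ be the set of points that satisfy $\theta(\vec u,\vec\alpha)$ for some values of $\vec u$, and define $I'$ likewise from $\theta(\vec u,f\vec\alpha)$. The premise gives $I\subseteq\val\varphi\cap I'$. It therefore suffices to show that $f[I']\subseteq I$.

Let $x\in I'$, as witnessed by values $P_i$ for the $u_i$. Let $U$ be an open neighbourhood of $x$ on which the boxed implications hold, and put $P_i'=f[P_i\cap U]$. Suppose that $\delta$ is built using $\wedge$, $\vee$ and $\ps$, and that $y\in U$ satisfies $\delta(\vec u,f\vec\alpha)$ under $\vec P$. Then $f(y)$ satisfies $\delta(\vec u,\vec\alpha)$ under $\vec P'$. This follows by induction on $\delta$, since $f[\overline A\cap U]\subseteq\overline{f[A\cap U]}$ for every set $A$. So under $\vec P'$ the implications $u_i\to\delta_i(\vec u,\vec\alpha)$ hold everywhere. As $f(x)\in P_0'$, we get $f(x)\in I$.
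\end{proof}

From now on, provability and consistency refer to $\mathsf{KM}^+$. We write $a\leq b$ if $a\to b$ is provable, and say that $a$ {\em decides} $\gamma$ if $a\leq\gamma$ or $a\leq\neg\gamma$.

\begin{definition}
Let $\Delta$ be a finite set of formulas. A {\em $\Delta$-cover} is a finite set $\mathcal P$ of consistent formulas such that
\begin{enumerate}
\item $\bigvee\mathcal P$ is provable, and each $a\in\mathcal P$ decides each $\gamma\in\Delta$;
\item if $a\in\mathcal P$, $\gamma\in\Delta$ and $a\leq\ps\gamma$, then $b\leq\gamma$ and $a\leq\ps b$ for some $b\in\mathcal P$.
\end{enumerate}
We preorder $\mathcal P$ by letting $b\peq a$ if $a\leq\ps b$.
\end{definition}

The next lemma is a definable version of the selection of maximal points in transitive models \cite{fine85}.

\begin{lemm}\label{cover}
Every finite $\Delta$ has a $\Delta$-cover.
\end{lemm}

\begin{proof}
Identify each formula with the set of maximal consistent sets containing it, and call such sets {\em definable}. Take the sets $\nc\varphi$ as a basis for a topology. By the $\mathsf{S4}$ axioms, $\ps\varphi$ is the closure of $\varphi$, and $\leq$ is inclusion.

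The {\em atoms} are the cells of the finite partition generated by $\Delta$. Let $S(x)$ be the set of atoms whose closure contains $x$. We have $S(y)\subseteq S(x)$ for all $y$ near $x$, so the definable sets $U_j=\{x:|S(x)|\leq j\}$ are open.

We construct finite families $\mathcal P_j$ of non-empty definable sets with union $U_j$, such that each $a\in\mathcal P_j$ has the following properties: it lies in one atom, $S$ is constant on it, and for each atom $A\in S(a)$ there is $b\in\mathcal P_j$ with $b\subseteq A$ and $a\subseteq\overline b$. When $j$ is the number of atoms, $\mathcal P_j$ is a $\Delta$-cover. We start with $\mathcal P_0=\varnothing$.

Given $\mathcal P_j$, let $Z=U_{j+1}\setminus U_j$ and $N(x)=\{b\in\mathcal P_j:x\in\overline b\}$. Partition $Z$ according to the pair $(S(x),N(x))$, and let $\mathcal G$ consist of the interiors, relative to $Z$, of the cells. These sets are definable. Their union is dense in $Z$: in any non-empty relatively open set, both $S$ and $N$ are constant near a point where $N$ is minimal.

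Let $x\in Z$ and $A\in S(x)$. We claim that
\begin{quote}
$(\ast)$\quad either some member of $N(x)$ lies in $A$, or else $x\in\overline{A\cap G}$ for every $G\in\mathcal G$ with $x\in\overline G$.
\end{quote}
If the first alternative fails, then $x\notin\overline{A\cap U_j}$. So $x$ has an open neighbourhood $O\subseteq U_{j+1}$ such that $O\cap A\subseteq Z$ and $S$ is constant on $O\cap Z$. Then $O\cap A$ is dense in $O\cap Z$. Hence $O\cap A\cap G$ is dense in the relatively open set $O\cap G$, and $(\ast)$ follows.

Let $\mathcal Q$ consist of $\mathcal P_j$ and all non-empty sets $A\cap G$, where $A$ is an atom and $G\in\mathcal G$. Since $S$ and $N$ are constant on each $G$, $(\ast)$ shows that every member of $\mathcal Q$ has the required properties, with witnesses $b\in\mathcal Q$. Finally, partition $Z$ according to the atom of $x$, the set $S(x)$ and the set $\{b\in\mathcal Q:x\in\overline b\}$. Every $x\in Z$ lies in some $\overline G$, so by $(\ast)$ these cells also have witnesses in $\mathcal Q$. Adding them to $\mathcal Q$ gives $\mathcal P_{j+1}$.
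\end{proof}

Fix a finite set $\Sigma$ of formulas, closed under subformulas. A {\em type} is a consistent conjunction which chooses $\gamma$ or $\neg\gamma$ for each $\gamma\in\Sigma$.

\begin{definition}
A {\em pattern} $w$ is a finite preorder with a distinguished point $0_w$ and a labelling $\ell$ of its points by types.

A {\em simulation} between patterns is a label-preserving relation $S$ such that, whenever $xSy$ and $x'\peq x$, there is $y'\peq y$ with $x'Sy'$. We write $w\trianglelefteq v$ if some simulation relates $0_w$ to $0_v$.

A formula $a$ {\em carries} $w$ if there are formulas $\psi_x$, for $x\in w$, such that $a\leq\psi_{0_w}$ and, for all $x$,
\[\psi_x\leq\ell(x)\wedge\bigwedge_{y\peq x}\ps\psi_y.\]
It {\em $f$-carries} $w$ if the same holds with $f\ell(x)$ in place of $\ell(x)$.
\end{definition}

If $a$ $f$-carries $v$ and $w\trianglelefteq v$ by a simulation $S$, then $a$ $f$-carries $w$: assign $\bigvee_{xSy}\psi_y$ to $x\in w$. The following consequence of Kruskal's theorem is standard in this area.

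\begin{lemm}\label{kruskal}
Every set of patterns has a finite subset $W$ such that each member $v$ of the set satisfies $w\trianglelefteq v$ for some $w\in W$.
\end{lemm}

\begin{proof}
It suffices to find, in any infinite sequence of patterns, some $w$ preceding some $v$ with $w\trianglelefteq v$. Assign to $w$ the finite tree of strictly descending chains of clusters that begin with the cluster of $0_w$. Label each chain by the set of types in its last cluster. Passing to a subsequence, we may assume that $\ell(0_w)$ and the label of the root do not depend on $w$.

By Kruskal's theorem \cite{kruskal}, the tree of some $w$ maps into the tree of a later $v$, preserving labels and order. We may send the root to the root, as this still preserves both. Relate $x\in w$ to $y\in v$ if they have the same type and lie in the last clusters of a chain and of its image, respectively. This is a simulation relating $0_w$ to $0_v$.
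\end{proof}

The next lemma is our only use of the new scheme.

\begin{lemm}\label{induction}
Let $W$ be a finite non-empty set of patterns and $\varphi$ a formula. Suppose that, whenever $a$ carries a member of $W$, we have $a\leq\varphi\wedge\bigvee_ja_j$ for finitely many formulas $a_j$, each of which $f$-carries a member of $W$. Then $b\leq f\hf\varphi$ for every $b$ which $f$-carries a member of $W$.
\end{lemm}

\begin{proof}
Assume that the members of $W$ are disjoint. Take fresh variables $u_0$ and $u_x$, one for each of their points, and let $\vec\alpha$ list the types. Put
\[D=\nc\Big(\big(u_0\to\bigvee_{w\in W}u_{0_w}\big)\wedge\bigwedge_x\big(u_x\to\ell(x)\wedge\bigwedge_{y\peq x}\ps u_y\big)\Big).\]
Then $u_0\wedge D$ has the form $\theta(\vec u,\vec\alpha)$ for a diagram $\theta$.

Observe that if finitely many formulas $a_j$ each $f$-carry a member of $W$, then $\bigvee_ja_j\leq\theta(\vec\psi,f\vec\alpha)$ for some $\vec\psi$. Indeed, let $\psi_x$ be the disjunction, possibly empty, of the formulas assigned to $x$ by the various witnessing families, and let $\psi_0=\bigvee_w\psi_{0_w}$. The boxed implications are then provable, and necessitation applies.

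The formulas $u_x\wedge D$ show that $u_{0_w}\wedge D$ carries $w$. Since $u_0\wedge D\leq\bigvee_w(u_{0_w}\wedge D)$, the hypothesis and the observation give $\theta(\vec u,\vec\alpha)\leq\varphi\wedge\theta(\vec\psi,f\vec\alpha)$ for some $\vec\psi$. By $\mathsf{Ind}_\exists$, we have $\theta(\vec u,f\vec\alpha)\leq f\hf\varphi$. The observation also gives $b\leq\theta(\vec\psi',f\vec\alpha)$ for some $\vec\psi'$, and it remains to substitute $\vec\psi'$ for $\vec u$.
\end{proof}

Let $Q$ be the disjoint union of all $\Delta$-covers, for all finite $\Delta\supseteq\Sigma\cup\{f\gamma:\gamma\in\Sigma\}$. It is a preorder whose points are pairs $q=(\mathcal P,a)$ with $a\in\mathcal P$. For such a point there are unique types $\ell(q)$ and $\ell^+(q)$ with $a\leq\ell(q)\wedge f\ell^+(q)$.

Labelling $\mathcal P$ by $\ell$ or by $\ell^+$, and distinguishing $a$, gives two patterns $w(q)$ and $w^+(q)$. The members of $\mathcal P$ themselves witness that $a$ $f$-carries $w^+(q)$. Define
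\[qRq'\iff w^+(q)\trianglelefteq w(q').\]
By the definition of a simulation, $R$ is continuous, and $qRq'$ implies $\ell^+(q)=\ell(q')$.

\begin{lemm}\label{reach}
Let $q_0=(\mathcal P_0,a_0)\in Q$. If $\ell(q)\leq\varphi$ for every $q$ reachable from $q_0$ in one or more $R$-steps, then $a_0\leq f\hf\varphi$.
\end{lemm}

\begin{proof}
Let $Q_0$ be the set of points reachable from $q_0$ in zero or more steps. Apply Lemma \ref{kruskal} to $\{w^+(q):q\in Q_0\}$ to obtain $W$. For each $(\mathcal P,b)\in Q_0$, the formula $b$ then $f$-carries a member of $W$. In particular $a_0$ does, so it suffices to verify the hypothesis of Lemma \ref{induction}.

Suppose that $a$ carries $w=w^+(q)$, where $q\in Q_0$, with witnesses $\psi_x$. Let $\mathcal P$ be a $\Delta$-cover, where $\Delta$ contains all the $\psi_x$ as well as $\gamma$ and $f\gamma$ for all $\gamma\in\Sigma$. Relate $x\in w$ to $b\in\mathcal P$ if $b\leq\psi_x$. This is a simulation into $\mathcal P$ labelled by $\ell$. Indeed, $b\leq\psi_x\leq\ell(x)$; and if $y\peq x$, then $b\leq\ps\psi_y$, so some $b'\peq b$ has $b'\leq\psi_y$.

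Thus $qR(\mathcal P,b)$ for each $b\in\mathcal P$ with $b\leq\psi_{0_w}$. Each such $b$ therefore implies $\varphi$ and $f$-carries a member of $W$. Their disjunction is provably equivalent to $\psi_{0_w}$, which $a$ implies.
\end{proof}

\begin{theorem}\label{complete}
The theorems of $\mathsf{KM}^+$ are exactly the formulas of $\mathcal{DTL}$.
\end{theorem}

\begin{proof}
Soundness follows from that of $\mathsf{KM}$ and Proposition \ref{sound}. For completeness, let $\xi$ be consistent and let $\Sigma$ be its set of subformulas. Say that $q\in Q$ {\em contains} $\gamma$ if $\ell(q)\leq\gamma$. By Lemma \ref{cover}, some point contains $\xi$. For formulas in $\Sigma$, the definitions give:
\begin{enumerate}
\item $q$ contains $\ps\gamma$ if and only if some $q'\peq q$ contains $\gamma$;
\item if $qRq'$, then $q$ contains $f\gamma$ if and only if $q'$ contains $\gamma$;
\item if $qRq'$, then $q$ contains $\hf\gamma$ if and only if $q$ contains $\gamma$ and $q'$ contains $\hf\gamma$.
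\end{enumerate}
Lemma \ref{reach} with $\varphi=\bot$ shows that every point has an $R$-successor. With $\varphi=\gamma$, it shows that a point containing $\neg\hf\gamma$, where $\hf\gamma\in\Sigma$, reaches a point containing $\neg\gamma$ in zero or more steps.

Let $Y$ be the set of infinite paths $q_0Rq_1R\cdots$ such that, whenever $\hf\gamma\in\Sigma$ and $q_t$ contains $\neg\hf\gamma$, some $q_s$ with $s\geq t$ contains $\neg\gamma$. It is closed under the shift. Every finite path extends to a member of $Y$, as follows. Run cyclically through the formulas $\hf\gamma\in\Sigma$. If the current endpoint contains $\neg\hf\gamma$, extend the path to a point containing $\neg\gamma$; in any case, add one more step. By item 3, $\neg\hf\gamma$ persists along a path until $\neg\gamma$ occurs, so the resulting path is in $Y$.

By Lemma \ref{paths}, $Y$ is a dynamical system and $\pi\colon Y\to Q$ is a surjective interior map. Make a variable of $\Sigma$ true at a path if its first point contains it. By induction, the same equivalence holds for every formula of $\Sigma$. For $\ps$ we use item 1 and Lemma \ref{interior}, for $f$ item 2, and for $\hf$ item 3 and the definition of $Y$. Hence $\xi$ is satisfiable.
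\end{proof}

\section{Concluding remarks}

Theorem \ref{main} shows that the obstruction found in \cite{nonfin} does not depend on the choice of structural rules. With $n$ variables, a single inference must confuse two of $2^n+1$ colours. Theorem \ref{complete} shows that one can nevertheless reason finitarily within $\mathsf L$, by using fresh variables to name the tangled sets.

We have not determined whether finitely many rules in the style of Gabbay \cite{gabbay}, whose only side conditions say that certain variables are fresh, could replace $\mathsf{Ind}_\exists$. Nor do we know whether Corollary \ref{interval} holds with arbitrary admissible rules for every logic in the interval, since Step 3 of Proposition \ref{step} may leave a given class of spaces. The plane is a natural test case. Finally, our models have proper clusters, so they say nothing about the part of \cite[Question 6.4]{poly} that concerns Grzegorczyk spaces.

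\end{document}
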